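\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lev}{\mathcal L}

\begin{document}

\title{Convex tubes with prescribed automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32M05, 32Q28, 32Q45}

\begin{abstract}
Bedford--Dadok and Saerens--Zame realized compact Lie groups as automorphism
groups of strictly pseudoconvex domains. Winkelmann realized all connected Lie
groups $G$ on complete hyperbolic Stein manifolds $\Omega$, and Kan showed that
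one can have $\dim_\C\Omega=\dim_\R G$ when $\dim_\R G\ge2$.

We give a short proof of Kan's theorem. The manifold is $G\times P$, where $P$ is
an explicit convex domain with a convergent sequence of vertices. The proof uses
no rigidity theory of Grauert tubes, no CR invariants and no theorem on the
boundary regularity of biholomorphic maps.
\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a hyperbolic complex manifold form a Lie group, and the
realization problem asks which Lie groups arise. Bedford--Dadok [B-D] and
Saerens--Zame [S-Z] obtained the compact groups. Connected linear groups were
treated by Tumanov--Shabat [T-S], and all connected groups by Winkelmann [W2].

The method of [W2], which develops that of [S-Z] and is reviewed in [S-T], has two
steps. Automorphisms of an invariant domain are first extended to the boundary,
by means of regularity theorems for biholomorphic and CR maps. The boundary is
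then put in general position, so that Chern--Moser invariants separate the orbits.
The dimension of the resulting manifold is usually much larger than that of the
group.

Kan [K2] reduced the dimension to $\dim_\R G$ by perturbing a Grauert tube over
$G$. That proof, in its arXiv version, obtains the Stein property from [HHK]. It
controls the automorphisms by adapting the rigidity theory of [K1], which rests on
a generalized Wong--Rosay theorem, and it excludes the ball by Chern--Moser theory.

Here we use corners in place of CR invariants, and we do not try to extend an
arbitrary automorphism at the outset. We work on $\Omega=G\times P$ with $P$
convex. Complete holomorphic vector fields on $\Omega$ extend across the boundary
for an algebraic reason: their components are matrix coefficients of a
finite-dimensional representation of $G$. They must be tangent to the orbits over
the vertices of $P$, and for a suitable $P$ this gives $\Aut_0(\Omega)=G$. So $G$
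is normal in $\Aut(\Omega)$. Every automorphism then has constant derivative in an
invariant frame, and the same vertices show that it belongs to $G$. In this way we
prove the main result of [K2].

\begin{main}
For every connected Lie group $G$ of dimension $n\ge2$ there is a complete
hyperbolic Stein manifold $\Omega$ with $\dim_\C\Omega=n$ such that $\Aut(\Omega)$
is isomorphic to $G$ as a Lie group.
\end{main}

The hypothesis $n\ge2$ enters only in the choice of $P$. The domains of [K2] have
smooth boundary, although this is not part of the theorem; ours do not. Besides
basic Lie theory and function theory, we quote two classical results.
\begin{itemize}
\item[(A)] (Grauert [G], Narasimhan [N].) A complex manifold is Stein if it has an
exhaustion function which is the sum of a smooth strictly plurisubharmonic function
and a continuous plurisubharmonic function.
\item[(B)] (Kobayashi [Ko, Chapter V].) The automorphism group of a connected
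hyperbolic manifold, with the compact-open topology, is a finite-dimensional Lie
transformation group. Its Lie algebra consists of the complete holomorphic vector
fields.
\end{itemize}

Several ingredients have earlier sources. Invariant complete hyperbolic Stein
neighborhoods of a real form were constructed by Winkelmann [W1], so \S2 is a
direct proof of a known kind of result. In it, smoothing the distance by
convolution is a standard device, and estimating the Kobayashi metric by bounded
plurisubharmonic functions is an idea of Sibony [S]. Determining the shape of
complete vector fields from the action of a known subgroup is familiar from Siegel
domains [KMO]. Breaking symmetry by the shape of an invariant domain in the
complexified group goes back to [B-D]. Finally, [W2] also concludes by showing that
certain holomorphic functions are real on many orbits and hence constant.

In \S2 we construct the tubes $G\times P$ and show that they are Stein and complete
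hyperbolic. The two extension lemmas, valid for every such tube, are proved in \S3.
In \S4 we choose $P$ and compute the automorphism group.

\section{Existence of complete hyperbolic Stein tubes}

Throughout, $G$ is a connected Lie group of dimension $n$, and its Lie algebra is
identified with $\R^n$. The real tangent bundle of a complex manifold is regarded as
a complex bundle by means of the complex structure $J$. The letter $C$ denotes
positive constants which may change from line to line.

Let $G_\C$ be the simply connected complex Lie group whose Lie algebra is the
complexification $\C^n$ of that of $G$. Let $\iota:\widetilde G\to G_\C$ be the
natural homomorphism from the universal covering group. The map
\[
\Phi(g,y)=\iota(g)\exp(iy)
\]
is $\widetilde G$-equivariant and is a local diffeomorphism at $(e,0)$. It is
therefore a local diffeomorphism on $\widetilde G\times B$ for some ball
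$B\subset\R^n$ about $0$. Pull back by $\Phi$ the complex structure and the
left-invariant Maurer--Cartan form of $G_\C$. Both pull-backs are
$\widetilde G$-invariant and descend to $G\times B$. We obtain an $n$-dimensional
complex manifold with the following properties.
\begin{itemize}
\item[(a)] $G$ acts by the biholomorphisms $h\cdot(g,y)=(hg,y)$. The orbits are
totally real, since locally $\Phi$ maps them to translates of the real form. As they
have dimension $n$, a holomorphic function on a domain containing an orbit is
determined by its values on that orbit.
\item[(b)] There is a $G$-invariant holomorphic $\C^n$-valued $1$-form $\omega$
which is an isomorphism on each tangent space. We put $\|v\|=|\omega(v)|$.
\item[(c)] A representation $\tau:G\to GL(V)$ on a finite-dimensional complex vector
space extends from $G=G\times\{0\}$ to the holomorphic map
$\tau(g,y)=\tau(g)e^{i\,d\tau(y)}$. Indeed, $d\tau$ integrates to a holomorphic
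representation $\tau_\C$ of $G_\C$, and this map lifts to $\tau_\C\circ\Phi$.
\end{itemize}

Write $\Lev u$ for the Levi form of $u$, normalized so that
$\Delta(u\circ F)=\Lev u(F')$ for holomorphic discs $F$. Along $G\times\{0\}$ the
Levi form of $|y|^2$ is $2|dy(v)|^2+2|dy(Jv)|^2$, which is positive definite by (a).
By continuity and $G$-invariance there are small $r,c>0$ such that the functions
$\rho_a=|y|^2+\langle a,y\rangle-r^2$, $a\in\R^n$, satisfy
\begin{equation}\label{levi}
c\|v\|^2\le\Lev\rho_a(v)\le c^{-1}\|v\|^2\qquad\text{for } |y|\le r,\ |a|\le r.
\end{equation}
Let $X=G\times\{|y|<r\}$. The coordinate $x=y/(r^2-|y|^2)$ identifies $X$ with
$G\times\R^n$, and from now on we write points of $X$ as $(g,x)$. Put $\pi(g,x)=x$.
In this coordinate
\[
\rho_a=(r^2-|y|^2)\,(\langle a,x\rangle-1).
\]

By a \emph{convex tube} we mean a domain $\Omega=G\times P\subset X$, where
$P\subset\R^n$ is a bounded convex domain containing the ball $\{|x|<1/r\}$. The
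polar $P^\circ=\{a:\langle a,x\rangle\le1\text{ for all }x\in P\}$ is then a compact
subset of $\{|a|\le r\}$ containing $0$, and
\[
\Omega=\{\rho<0\},\qquad \rho=\max_{a\in P^\circ}\rho_a\ge-r^2 .
\]
The function $\rho$ is continuous, plurisubharmonic and $G$-invariant. For
$\epsilon>0$ the set $\{\rho\le-\epsilon\}$ is the product of $G$ and a compact
subset of $P$.

We give $X$ the product of a left-invariant Riemannian metric on $G$ and the
Euclidean metric on $\R^n$. This metric is complete; let $\dist$ be its distance.
On $\overline\Omega=G\times\overline P$ it is comparable to $\|\cdot\|$, because
both are invariant and $\overline P$ is compact.

\begin{proposition}\label{stein}
Every convex tube $\Omega$ is Stein.
\end{proposition}

\begin{proof}
Let $\delta(g)$ be the distance from $e$ to $g$ in $G$. Choose
$\chi\in C_c^\infty(G)$ with $\int\chi(h^{-1})\,dh=1$ for a left Haar measure $dh$,
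and set $u(g)=\int\delta(h)\chi(h^{-1}g)\,dh$. Then
\[
u(g_0g)-\delta(g_0)=\int\bigl(\delta(g_0h)-\delta(g_0)\bigr)\chi(h^{-1}g)\,dh .
\]
Since $|\delta(g_0h)-\delta(g_0)|\le\delta(h)$, the right side and its first two
derivatives in $g$ are bounded at $g=e$, uniformly in $g_0$. Thus $u-\delta$ is
bounded. Moreover, regarding $u$ as a function on $X$ and translating to the compact
set $\{e\}\times\overline P$, we get $|\Lev u(v)|\le C\|v\|^2$ on $\Omega$. By
\eqref{levi}, $u+N\rho_0$ is strictly plurisubharmonic on $\Omega$ for large $N$.
The function $u+N\rho_0-\log(-\rho)$ exhausts $\Omega$, and (A) applies.
\end{proof}

\begin{proposition}\label{hyp}
Every convex tube $\Omega$ is complete hyperbolic.
\end{proposition}

\begin{proof}
Let $F$ be a holomorphic map from the unit disc to $\Omega$, let $a\in P^\circ$, and
put $w=-\rho_a\circ F>0$. The constants below do not depend on $F$ or $a$. By
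Jensen's formula, the positivity of $w$ and \eqref{levi},
\[
w(0)\ge\frac1{2\pi}\int_{|\zeta|<1}(-\Delta w)\log\frac1{|\zeta|}\,dA
\ge\frac c{2\pi}\int_{|\zeta|<1}\|F'\|^2\log\frac1{|\zeta|}\,dA .
\]
Hence $\int_{|\zeta|<3/4}\|F'\|^2dA\le Cw(0)$. The function
$\|F'\|^2=|\omega(F')|^2$ is subharmonic, since $\omega(F')$ is holomorphic. The
sub-mean value inequality and \eqref{levi} give
\begin{equation}\label{disc}
\|F'\|^2\le Cw(0),\qquad 0\le-\Delta w\le Cw(0)\qquad\text{on }|\zeta|\le\tfrac12 .
\end{equation}
On this smaller disc write $w=w_1+w_2$, where $w_1$ is harmonic with the same
boundary values as $w$, and $w_2$ is the Green potential of $-\Delta w$. We have
$0<w_1\le w$, so $|\nabla w_1(0)|\le Cw(0)$ by Harnack's inequality. The gradient of
the Green function is integrable, so $|\nabla w_2(0)|\le Cw(0)$ by \eqref{disc}.
Since $w(0)\le -\rho_a(F(0))\le 2r^2$, we conclude that
\[
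\|F'(0)\|\le C,\qquad |\nabla\log w(0)|\le C .
\]
Composing $F$ with automorphisms of the disc, we see that $F$ and
$\log(-\rho_a\circ F)$ are uniformly Lipschitz for the Poincar\'e distance. By the
definition of the Kobayashi pseudodistance $d_K$ through chains of discs, and
because $\log(-\rho)=\min_a\log(-\rho_a)$,
\[
\dist(z,z')+\bigl|\log(-\rho(z))-\log(-\rho(z'))\bigr|\le C\,d_K(z,z').
\]
So $d_K$ is a distance. Each $d_K$-ball lies in a $\dist$-bounded part of some set
$\{\rho\le-\epsilon\}$, and is therefore relatively compact in $\Omega$.
\end{proof}

\section{Extension to the boundary}

In this section $\Omega=G\times P$ is any convex tube. We regard $G$ as a subgroup
of $\Aut(\Omega)$.

\begin{lemma}\label{fields}
Every complete holomorphic vector field $\xi$ on $\Omega$ extends holomorphically to
$X$. Its integral curves through points of $\overline\Omega$ stay in
$\overline\Omega$.
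\end{lemma}

\begin{proof}
By Proposition \ref{hyp} and (B), the complex span $V$ of the complete holomorphic
vector fields is finite-dimensional. The group $G$ acts on $V$ by $\tau(g)=g_*$.
Define a linear map $\lambda:V\to\C^n$ by $\lambda(\eta)=\omega(\eta(e,0))$. Since
$\omega$ is invariant,
\[
\omega(\xi(z))=\lambda\bigl(\tau(z)^{-1}\xi\bigr)\qquad\text{for }z\in G\times\{0\}.
\]
By (c) the right side is holomorphic on all of $X$, and by (a) the equality holds
throughout $\Omega$. This extends $\xi$. The local flow of the extension preserves
$\Omega$ by completeness, and hence preserves $\overline\Omega$ by continuity.
\end{proof}

\begin{lemma}\label{normal}
Suppose that $f\in\Aut(\Omega)$ normalizes $G$. Then $f^*\omega=A\omega$ for a
constant matrix $A$. The maps $f$ and $f^{-1}$ extend to Lipschitz $C^1$ maps of
$\overline\Omega$. Moreover $\pi\circ f=\varphi\circ\pi$ for a bijection $\varphi$ of
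$\overline P$ such that $\varphi$ and $\varphi^{-1}$ are Lipschitz and $C^1$.
\end{lemma}

\begin{proof}
Write $f^*\omega=A\omega$ with $A:\Omega\to GL(n,\C)$ holomorphic. For $g\in G$ we
have $f\circ g=g'\circ f$ with $g'\in G$, so $f^*\omega$ is $G$-invariant. Thus $A$
is constant on orbits, and hence constant by (a). In other words,
\begin{equation}\label{df}
df_z=\omega_{f(z)}^{-1}\,A\,\omega_z .
\end{equation}
In particular $df$ is bounded in the product metric. As $P$ is convex, $f$ is
Lipschitz, and it extends continuously to a self-map of the complete space
$\overline\Omega$. The right side of \eqref{df} is now continuous on
$\overline\Omega$. Integrating along segments in product charts shows that $f$ is
$C^1$ on $\overline\Omega$ and that \eqref{df} holds there. The same applies to
$f^{-1}$. Finally, $f$ permutes the orbits, so we may take $\varphi(x)=\pi(f(e,x))$,
with inverse $x\mapsto\pi(f^{-1}(e,x))$.
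\end{proof}

\section{Realizing the group on a tube with vertices}

Now let $n\ge2$. Fix a strictly decreasing sequence $t_k>0$ with
$t_{k+1}/t_k\to0$, for example $t_k=1/k!$. Let $\theta_k$ run periodically through
the vectors $\pm e_1,\dots,\pm e_{n-1}$ of $\R^{n-1}$. Put
\[
q_k=(t_k\theta_k,\ t_k+t_k^2),\qquad q=0,\qquad E=\{q,q_1,q_2,\dots\}\subset\R^n .
\]
The set $E$ is compact, and $q$ is its only accumulation point. The sequence
$(q_k-q)/t_k$ is bounded and bounded away from $0$. Its limit points $(\pm e_j,1)$
span $\R^n$. Therefore the convex hull of $E$ is the closure of a bounded convex
domain $P$.

\begin{lemma}\label{vertices}
\textup{(i)} A point $x\in\overline P$ lies in $E$ if and only if $\gamma'(0)=0$ for
every $C^1$ curve $\gamma:(-\epsilon,\epsilon)\to\overline P$ with $\gamma(0)=x$.

\textup{(ii)} If a $C^1$ function $\psi$ on $\overline P$ vanishes at $q_k$ for all
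large $k$, then $d\psi_q=0$.
\end{lemma}

\begin{proof}
(i) A point of $\overline P\setminus E$ is a nontrivial convex combination of points
of $E$, so it is interior to a segment in $\overline P$. Conversely, let $x\in E$.
There is a linear function $\ell$ with
\[
\ell(p-x)\ge|p-x|\qquad\text{for all }p\in E .
\]
For $x=q$, take twice the last coordinate. For $x=q_k$, note that $E$ lies on the
graph of the strictly convex function $s\mapsto|s|+|s|^2$ on $\R^{n-1}$. The tangent
plane at $q_k$ gives an $\ell$ with $\ell(p-x)>0$ on the compact set
$E\setminus\{x\}$, and a large multiple of it will do. By convexity the inequality
holds for all $p\in\overline P$. Taking $p=\gamma(t)$ and letting $t\to0^\pm$ gives
$\pm\ell(\gamma'(0))\ge|\gamma'(0)|$, so $\gamma'(0)=0$.

(ii) We have $\psi(q)=0$ by continuity. Hence $d\psi_q$ annihilates every limit
point of $(q_k-q)/t_k$, and these points span $\R^n$.
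\end{proof}

Translate and dilate $P$, together with $E$, so that $P$ contains $\{|x|<1/r\}$. We
keep the same notation; Lemma \ref{vertices} is unaffected, and $|q_k-q|$ is still
comparable to $t_k$. Let $\Omega=G\times P$.

\begin{proposition}\label{component}
The inclusion $G\to\Aut(\Omega)$ is an isomorphism of Lie groups onto the identity
component $\Aut_0(\Omega)$.
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be the vector fields on $X$ induced by a basis of the Lie
algebra of $G$. They are holomorphic and form a real basis of the tangent space of
each orbit. By (a) they form a complex frame of $X$. Let $\xi$ be a complete
holomorphic vector field on $\Omega$. By Lemma \ref{fields},
\[
\xi=\sum_j b_j\xi_j\qquad\text{with $b_j$ holomorphic on }X,
\]
and the integral curve of $\xi$ through a point of $G\times E$ projects to a curve
in $\overline P$. Lemma \ref{vertices}(i) gives $d\pi(\xi)=0$ on $G\times E$. So
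$\xi$ is tangent to the orbits there, that is, $\im b_j=0$ on $G\times E$.

At a point of $G\times\{q\}$, the differential of $\im b_j$ vanishes in the
directions of $G$. It vanishes in the directions of $\R^n$ by Lemma
\ref{vertices}(ii). By the Cauchy--Riemann equations, $db_j=0$ along
$G\times\{q\}$. Thus $b_j$ is a real constant on this connected orbit, and hence on
$X$ by (a).

It follows from (B) that the injective continuous homomorphism $G\to\Aut(\Omega)$
is onto at the level of Lie algebras. This proves the proposition.
\end{proof}

\begin{theorem}\label{final}
The tube $\Omega$ is an $n$-dimensional complete hyperbolic Stein manifold, and
$\Aut(\Omega)=G$.
\end{theorem}

\begin{proof}
In view of Propositions \ref{stein}, \ref{hyp} and \ref{component}, we need only
show that each $f\in\Aut(\Omega)$ lies in $G$. Since $G=\Aut_0(\Omega)$ is normal,
Lemma \ref{normal} applies to $f$. Let $\varphi$ be the induced map of $\overline P$.

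By Lemma \ref{vertices}(i), $\varphi(E)=E$. Hence $\varphi$ fixes the accumulation
point $q$ and permutes the $q_k$. If $\varphi(q_k)=q_m$, the Lipschitz bounds for
$\varphi^{\pm1}$ give $C^{-1}\le t_m/t_k\le C$. As $t_{k+1}/t_k\to0$, this forces
$m=k$ for large $k$. Applying Lemma \ref{vertices}(ii) to the components of
$\varphi-\mathrm{id}$, we find $d\varphi_q=I$.

Composing $f$ with an element of $G$ does not change $\varphi$, so we may assume
that $f$ fixes $z_0=(e,q)$. From $\pi\circ f=\varphi\circ\pi$ we get
$d\pi\circ(df_{z_0}-I)=0$. The map $df_{z_0}-I$ is complex linear by \eqref{df}, so
its image is a complex subspace of the totally real space $\ker d\pi$. Therefore
$df_{z_0}=I$, and \eqref{df} gives $f^*\omega=\omega$.

Let $\gamma$ be a smooth path in $\overline\Omega$ starting at $z_0$. Both $\gamma$
and $f\circ\gamma$ solve the initial value problem
\[
z'(t)=\omega_{z(t)}^{-1}\bigl(\omega(\gamma'(t))\bigr),\qquad z(0)=z_0,
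\]
on $X$, so they coincide. Every point of $\Omega$ lies on such a path. Hence $f$ is
the identity.
\end{proof}

\begin{remark}
The choices $t_k=e^{-sk^2}$, $s>0$, give pairwise inequivalent manifolds. Indeed, a
biholomorphism between two of them conjugates $G$ to $G$. The proof of Lemma
\ref{normal}, together with Lemma \ref{vertices}(i), then yields a bi-Lipschitz
bijection between the two sets $E$. The number of points of $E$ at distance at least
$\epsilon$ from $q$ is asymptotic to $\sqrt{s^{-1}\log(1/\epsilon)}$ as
$\epsilon\to0$, so the two values of $s$ agree.
\end{remark}

\end{document}
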